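\documentclass[10pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks

\begin{document}

\title{Logarithmic Quantum Gravitational Corrections\\ to Newtonian Gravity at Two and Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum correction to the Newtonian potential is known at order $G^2\hbar$. We show that the next terms contain a logarithm of the distance, whose coefficient is fixed by the energy and angular momentum that a classical orbit radiates. For two arbitrary masses we calculate this coefficient at order $G^3\hbar$, in closed form for all velocities, and at order $G^4\hbar$ for slow motion. We also obtain the corresponding three-body potential. For slow orbits these logarithms give the leading correction to the one-loop result. The non-logarithmic terms of the same orders are not calculated.
\end{abstract}

\section{Introduction}

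Newton's law for two spinless bodies, together with its first relativistic and first quantum corrections, reads:
\begin{equation}
V(r)=-G\frac{m_1m_2}{r}\left[1+3\frac{G(m_1+m_2)}{c^2r}+\frac{41}{10\pi}\frac{G\hbar}{c^3r^2}\right]
\label{known}
\end{equation}
Donoghue~\cite{Donoghue} showed that the last term can be predicted by treating General Relativity as an effective field theory. Its coefficient was found in~\cite{BDH} and confirmed in~\cite{KK}. The calculation is reviewed by Akhundov and Shiekh~\cite{AS}.

The result has since been extended to spinning particles~\cite{HR} and rederived from on-shell amplitudes~\cite{BDV}. The quantum part of the one-loop amplitude is now known for all velocities~\cite{eik}, and Jones, Paranjape and Skowronek~\cite{JPS} have recently given the corresponding potential. All of this work is at order $G^2\hbar$. The classical part of the two-loop amplitude has been available since~\cite{Bern}, but to our knowledge no term of order $G^3\hbar$ in the potential has been determined. Eq.~(\ref{known}) is still quoted as the best available result~\cite{Viollet}.

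Here we calculate the logarithmic terms of the next two orders, $G^3\hbar\ln r/r^4$ and $G^4\hbar\ln r/r^5$. They are tied to virtual gravitons with frequencies of the order of the orbital frequency, and can be found without evaluating the two- and three-loop scattering diagrams.

The mechanism is that of Bethe's logarithm in the Lamb shift~\cite{Bethe}. Reading a logarithm in a potential from such a self-energy is a method developed for the static potential of QCD~\cite{ADM,BPSV}. In gravity it has been applied to the tail logarithm~\cite{tail,CKP}, which is a classical effect. A graviton-induced shift of rotational levels has been studied in~\cite{BKW}. To reach large quantum numbers we use the rule of Kramers and Van Vleck~\cite{VV}, which turns the difference between upward and downward transitions into a derivative with respect to the actions. The new results are the relativistic relation (\ref{master}) and the coefficients (\ref{Fclosed}), (\ref{B}) and (\ref{Nbody}).

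We set $\hbar=c=1$ until Section 6 and use the metric $(+1,-1,-1,-1)$. The total energy and angular momentum in the center-of-mass frame are $E$ and $L$, and
\begin{equation}
\begin{gathered}
M=m_1+m_2,\qquad \nu=\frac{m_1m_2}{M^2},\qquad j=\frac{L}{Gm_1m_2}\\
\sigma=\frac{E^2-m_1^2-m_2^2}{2m_1m_2},\qquad y=\sigma^2-1,\qquad h=\frac EM=\sqrt{1+2\nu(\sigma-1)}
\end{gathered}
\end{equation}
On a bound orbit with velocity $v$ we have $|y|\sim 1/j^2\sim v^2$. Powers of $\hbar$ are counted at fixed $G$, masses, $E$ and $L$.

\section{The effective theory of a bound pair}

We consider two massive scalars coupled to gravity:
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}+\frac12\sum_{a=1,2}\left(g^{\mu\nu}\partial_\mu\phi_a\partial_\nu\phi_a-m_a^2\phi_a^2\right)+\ldots\right]
\end{equation}
where the dots stand for operators with more derivatives. For slow motion at separation $r$, the loop integrals split into three kinds of region~\cite{BS,BPSV,GR}.

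Momenta of the order of the masses only renormalize local operators. Momenta of order $1/r$ (the soft and potential regions) produce an instantaneous potential and the multipole moments of the pair, both as power series in the velocities. Momenta of the order of the orbital frequency $\Omega\sim v/r$ belong to \emph{ultrasoft} gravitons, which couple to the pair as a whole through these moments.

Each region is regularized dimensionally. The potential then has infrared poles and the ultrasoft loops have ultraviolet poles. We subtract both at a scale $\Lambda$, which must cancel in every observable. This standard factorization is the framework of our derivation.

A logarithm of $r$ could also come from a true ultraviolet divergence, but it would have to accompany a local operator. Operators that vanish by the vacuum field equations can be removed by field redefinitions. They leave only contact interactions, which do not act on states of large angular momentum. By the Gauss--Bonnet identity this covers all bulk terms quadratic in the curvature. The first surviving operators are the tidal couplings of the particles and the terms cubic in the curvature, whose potentials fall at least as fast as $1/r^6$~\cite{GR,BT}. The logarithms in the $1/r^4$ and $1/r^5$ terms are therefore completely determined by the dependence on $\Lambda$.

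\section{The radiation rules}

The calculation uses three published results on gravitational radiation. We write the energy and angular momentum that a classical bound orbit radiates in one radial period as:
\begin{equation}
\Delta E=2\pi M\nu^2\,\hat E,\qquad \Delta L=2\pi GM^2\nu^2\,\hat L
\end{equation}

\noindent$\bullet$ {\bf Quadrupole transitions}\\
The non-relativistic rate for emitting one graviton is:
\begin{equation}
\Gamma_{n\to m}=\frac{2G}{5}(E_n-E_m)^5\sum_{i,j}|\langle m|Q_{ij}|n\rangle|^2,\qquad
Q_{ij}=\sum_a m_a x_a^{\langle i}x_a^{j\rangle}
\label{quad}
\end{equation}
where the brackets denote the symmetric traceless part. This is the quantum form of the quadrupole formula~\cite{Peters}.

\medskip
\noindent$\bullet$ {\bf Losses to first post-Newtonian order}\\
Up to relative corrections of order $v^3$, the orbit-averaged fluxes~\cite{Peters,Arun} give, in our variables (see also~\cite{CKP}):
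\begin{align}
\hat E={}&\frac1{j^3}\left[\frac{37}{15}y^2+\left(\frac{1357}{840}-\frac{74\nu}{15}\right)y^3\right]
+\frac1{j^5}\left[\frac{122}{5}y+\left(\frac{13831}{280}-\frac{933\nu}{10}\right)y^2\right]\nonumber\\
&+\frac1{j^7}\left[\frac{85}{3}+\left(\frac{2259}{8}-265\nu\right)y\right]
+\frac1{j^9}\left[\frac{13447}{40}-\frac{1127\nu}{6}\right]\label{EPN}\\
\hat L={}&\frac1{j^2}\left[\frac{28}{5}y+\left(\frac{739}{84}-\frac{163\nu}{15}\right)y^2\right]
+\frac1{j^4}\left[12+\left(\frac{107}{2}-\frac{374\nu}{5}\right)y\right]\nonumber\\
&+\frac1{j^6}\left[\frac{359}{4}-\frac{235\nu}{3}\right]\label{LPN}
\end{align}

\noindent$\bullet$ {\bf Losses at order $G^3$}\\
For scattering orbits the losses at order $G^3$ are known for all velocities. The energy was found by Herrmann, Parra-Martinez, Ruf and Zeng~\cite{HPRZ}, and the angular momentum by Manohar, Ridgway and Shen~\cite{MRS}. They are continued to bound orbits by~\cite{CKP,Saketh}
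$$\Delta E(j)=\Delta E_{\rm scat}(j)-\Delta E_{\rm scat}(-j),\qquad
\Delta L(j)=\Delta L_{\rm scat}(j)+\Delta L_{\rm scat}(-j)$$
The terms of lowest order in $1/j$ are then:
\begin{equation}
\hat E=\frac{y^{3/2}{\cal E}}{h^4j^3},\qquad
\hat L=\frac{y}{h^3j^2}\left[{\cal C}+2{\cal D}-\frac{\nu\sqrt y\,{\cal E}}{h^2}\right]
\label{PM}
\end{equation}
Here ${\cal E}$, ${\cal C}$ and ${\cal D}$ are the functions of Table I of~\cite{MRS} divided by $\pi$:
\begin{align}
{\cal E}={}&\frac{210\sigma^6-552\sigma^5+339\sigma^4-912\sigma^3+3148\sigma^2-3336\sigma+1151}{48y^{3/2}}\nonumber\\
&-\frac{35\sigma^4+60\sigma^3-150\sigma^2+76\sigma-5}{8\sqrt y}\ln\frac{\sigma+1}2\nonumber\\
&+\frac{(2\sigma^2-3)(35\sigma^4-30\sigma^2+11)}{8y^{3/2}}{\cal A}\label{calE}\\
{\cal C}={}&\frac{105\sigma^7-411\sigma^6+240\sigma^5+537\sigma^4-683\sigma^3+111\sigma^2+386\sigma-237}{24y^2}\nonumber\\
&+\frac{35\sigma^5-90\sigma^4-70\sigma^3+16\sigma^2+155\sigma-62}{4y}\ln\frac{\sigma+1}2\nonumber\\
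&-\frac{(2\sigma^2-3)(35\sigma^5-60\sigma^4-70\sigma^3+72\sigma^2+19\sigma-12)}{4y^2}{\cal A}\\
{\cal D}={}&\frac38(5\sigma^2-1)\,{\cal I},\qquad
{\cal I}=-\frac{16}3+\frac{2\sigma^2}{y}+\frac{4(2\sigma^2-3)}{y}{\cal A}\label{calD}
\end{align}
with ${\cal A}=\sigma\,{\rm arccosh}\,\sigma/(2\sqrt y)$. For $\sigma<1$ this means ${\cal A}=\sigma\arccos\sigma/(2\sqrt{-y})$.

\section{Energy levels and potential}

Beyond one loop the definition of the potential must be stated precisely. We use the relativistic Schr\"odinger equation~\cite{Todorov}:
\begin{equation}
{\bf p}^2=\frac{m_1^2m_2^2}{E^2}\,y-\frac{2m_1m_2}{E}\,V(r,E)
\label{schr}
\end{equation}
Thus $V$ is the Fourier transform of $-{\cal M}/(4m_1m_2)$, where ${\cal M}$ is the scattering amplitude with its ultrasoft part and the Born iterations of (\ref{schr}) removed. Its classical part is~\cite{Todorov}:
\begin{equation}
V_{cl}=-G\frac{m_1m_2}{r}\left[2\sigma^2-1+\frac34(5\sigma^2-1)\frac{GM}{r}+\ldots\right]
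\label{Vcl}
\end{equation}
At $\sigma=1$ and through one loop, $V$ is the scattering potential (\ref{known}).

Let $V_q$ be the part of $V$ that is linear in $\hbar$. Its one-loop term is a pure $1/r^3$ potential, independent of $\Lambda$ for all velocities~\cite{JPS}. Dimensional analysis then gives:
\begin{equation}
U\equiv-\Lambda\frac{\partial V_q}{\partial\Lambda}
=\frac{G^2m_1m_2}{\pi r^3}\left[F\,\frac{GM}{r}+B\left(\frac{GM}{r}\right)^2+\ldots\right]
\label{U}
\end{equation}
The two-loop coefficient $F$ and the three-loop coefficient $B$ are power series in $y$ and may depend on $\nu$. We shall find that they do not depend on $\Lambda$, so that the logarithmic part of the potential is $-U\ln(\Lambda r)$.

To determine $U$ we use bound levels with large quantum numbers. For small enough $v$ such levels are narrow, so perturbation theory applies to them. With errors of order $\hbar^2$, they satisfy:
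\begin{equation}
I_r\equiv\frac1{2\pi}\oint p_r\,dr=n_r+\frac12,\qquad L=l+\frac12,\qquad p_r^2={\bf p}^2-\frac{L^2}{r^2}
\end{equation}
The radial period is $T=2\pi\,\partial I_r/\partial E$. Varying (\ref{schr}) at fixed $I_r$ and $L$, we find the shift caused by $V_q$:
\begin{equation}
\delta E_{pot}=\frac{m_1m_2}{E\,T}\oint\frac{V_q\,dr}{p_r}
\label{Epot}
\end{equation}
Its dependence on $\Lambda$ must cancel against that of the ultrasoft shift $\delta E_{us}$.

\section{The contributions of ultrasoft gravitons}

\subsection{The self-energy diagram}

To an ultrasoft graviton, a level $n$ is a particle of mass $E_n$ and spin $l_n$. At each order of the multipole expansion its vertices are polynomial in the momenta.

There are two one-loop diagrams. The one in which both ends of the graviton meet at a single vertex has no scale and vanishes. In the other the pair passes through a level $m$:
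\begin{equation}
\delta E_n^2=-\sum_m\int\frac{d^dk}{i(2\pi)^d}\,
\frac{N_{nm}(k^2,P\cdot k)}{(k^2+i0)\,[(P-k)^2-E_m^2+i0]},\qquad P^2=E_n^2
\end{equation}
We have averaged over the orientations of $n$, so the numerator depends only on the two invariants shown.

A term of $N_{nm}$ that cancels either denominator gives a scaleless ultrasoft integral. We may therefore replace $N_{nm}$ by its value where both denominators vanish. For $E_m<E_n$ this value is $S_{nm}/(2l_n+1)$, where $S_{nm}$ is the squared emission amplitude summed over helicities and over the orientations of both levels. For $E_m>E_n$ the on-shell graviton has negative energy. The vertex is then the absorption amplitude, which is the complex conjugate of the amplitude for the emission $m\to n$. The same expression thus holds in both cases, with $S_{nm}=S_{mn}$.

The remaining scalar integral, in $d=4-2\epsilon$ dimensions, is:
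\begin{equation}
\frac1{16\pi^2}\left[\frac1\epsilon+{\rm const}-\ln E_m^2+\frac{E_m^2-E_n^2}{E_n^2}\ln\frac{E_m^2-E_n^2-i0}{E_m^2}\right]
\end{equation}
Its ultrasoft region consists of integer powers of $E_m-E_n$ multiplied by $[\Lambda/(E_m-E_n)]^{2\epsilon}$, and it supplies all of the non-analytic dependence on $E_m-E_n$. The last term therefore fixes the coefficient of $\ln\Lambda$. Apart from analytic terms independent of $\Lambda$, the real shift is:
\begin{equation}
\delta E_{us}=-\frac1{2\pi}\sum_m\gamma_{nm}\ln\frac{\Lambda}{|E_m-E_n|},\qquad
\gamma_{nm}=\frac{S_{nm}\,(E_n^2-E_m^2)}{16\pi(2l_n+1)E_n^3}
\label{bethe}
\end{equation}

For a lower level $m$, the quantity $\gamma_{nm}$ is exactly the two-body decay rate $\Gamma_{n\to m}$. For a higher level, the symmetry of $S_{nm}$ gives:
\begin{equation}
\rho_n\gamma_{nm}=-\rho_m\Gamma_{m\to n},\qquad \rho\equiv LE^3
\label{balance}
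\end{equation}
The factor $L$ counts the orientations of a level. The factor $E^3$ accounts for the recoil of the pair.

\subsection{Large quantum numbers}

The levels form a lattice in the plane of the actions ${\bf I}=(I_r,L)$. An emission lowers ${\bf I}$ by an integer vector ${\bf s}=(s_r,s_L)$ and has frequency $\omega_{\bf s}={\bf s}\cdot\partial E/\partial{\bf I}>0$.

Let $w_{\bf s}({\bf I})$ be the product $\rho\,\Gamma\ln(\Lambda/\omega)$ for the transition from ${\bf I}+{\bf s}/2$ to ${\bf I}-{\bf s}/2$, with $\rho$ taken at the upper level. By (\ref{balance}), the downward and upward terms of (\ref{bethe}) are values of this one function at neighboring points:
\begin{equation}
\delta E_{us}=\frac1{2\pi\rho}\sum_{\bf s}\left[w_{\bf s}({\bf I}+{\bf s}/2)-w_{\bf s}({\bf I}-{\bf s}/2)\right]
\simeq\frac1{2\pi\rho}\,\frac{\partial}{\partial{\bf I}}\cdot\sum_{\bf s}{\bf s}\,w_{\bf s}
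\label{div}
\end{equation}
The terms of classical size have cancelled. What remains is of order $\hbar$, and to this order only the classical limit of the rates is needed. The sum converges, because the harmonics of a bound orbit with $L\neq0$ decrease exponentially.

The classical rates satisfy:
\begin{equation}
T\sum_{\bf s}\omega_{\bf s}\Gamma_{\bf s}=\Delta E,\qquad T\sum_{\bf s}s_L\Gamma_{\bf s}=\Delta L
\end{equation}
In the coordinates $(E,L)$ the vector $\sum{\bf s}\,\Gamma_{\bf s}$ thus has components $(\Delta E/T,\Delta L/T)$. Since $dI_r\,dL=(T/2\pi)\,dE\,dL$, the divergence in (\ref{div}) gives:
\begin{equation}
\Lambda\frac{\partial\,\delta E_{us}}{\partial\Lambda}=\frac{X}{2\pi T},\qquad
X\equiv\frac1{E^3}\frac{\partial(E^3\Delta E)}{\partial E}+\frac1L\frac{\partial(L\,\Delta L)}{\partial L}
\label{X}
\end{equation}
Requiring that $\Lambda$ cancel between (\ref{Epot}) and (\ref{X}), we obtain the basic relation:
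\begin{equation}
\frac{m_1m_2}{E}\oint\frac{U\,dr}{p_r}=\frac{X}{2\pi}
\label{master}
\end{equation}
Its left side contains the quantum logarithm, and its right side is purely classical.

\subsection{The remaining diagrams}

We now show that no other diagram changes (\ref{master}) at the orders we need. Each further ultrasoft loop brings a factor $G$ and a momentum volume $\Omega^3$, and costs at least $GM\Omega\sim v^3$~\cite{GR}. This already suffices for the value of $B$ at $y=0$, which is an effect of relative order $v^2$.

To use (\ref{master}) at order $G^3$ for all velocities, we restore $c$ for a moment. Each ultrasoft loop is odd in $c$, through the volume $(\Omega/c)^3$, while the classical orbit and moments are series in $1/c^2$. Every term of $V_q$ is also odd in $c$, since it is $G^n\hbar\,c^{1-2n}$ times a series in $v^2/c^2$. Diagrams with two ultrasoft loops are even, so they cannot contribute to $U$.

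Diagrams with three ultrasoft loops already carry $G^3$. At that total order they would be evaluated for free particles, whose moments are polynomial in the positions. They cannot produce a term in $1/r^4$.

Finally, one can insert a quantum correction to the potential or to the moments. This uses up the single power of $\hbar$, so it must multiply the classical part of an ultrasoft diagram. At one loop that part has no logarithm, by (\ref{div}). At two loops it has the tail logarithm, proportional to $G^2M\dddot Q_{ij}\dddot Q_{ij}$~\cite{tail}. With the additional factor $G\hbar/r^2$, this lies beyond order $G^3$ and is of order $v^6$ relative to (\ref{X}).

\subsection{The two-loop logarithm}

We first evaluate both sides of (\ref{master}) in units $G=M=1$. From (\ref{schr}) and (\ref{Vcl}):
\begin{equation}
\frac{p_r^2}{\nu^2}=P_0+\frac{P_1}{r}-\frac{J^2}{r^2}+\ldots
\end{equation}
where
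$$P_0=\frac y{h^2},\qquad P_1=\frac{2(1+2y)}h,\qquad J^2=j^2-\frac{3(4+5y)}{2h}$$
The omitted terms are of relative order $v^4$, and they do not contribute to (\ref{master}) at order $G^3$.

We substitute $1/r=P_1(1+e\cos\varphi)/(2J^2)$, with $e^2=1+4P_0J^2/P_1^2$. Then $\nu\,dr/p_r=r^2d\varphi/J$, and the integrals are elementary. Eq.~(\ref{master}) becomes:
\begin{equation}
\frac Fh\left(\frac{P_0}{J^3}+\frac{3P_1^2}{4J^5}\right)
+\frac Bh\left(\frac{3P_0P_1}{2J^5}+\frac{5P_1^3}{8J^7}\right)=\frac{X}{2\pi\nu}
\label{match}
\end{equation}
Using $d\sigma/dE=h/\nu$, we have on the right:
\begin{equation}
\frac{X}{2\pi\nu}=h\frac{\partial\hat E}{\partial\sigma}+\frac{3\nu}{h}\hat E+\frac1j\frac{\partial(j\hat L)}{\partial j}
\label{Xhat}
\end{equation}

The order $G^3$ is the coefficient of $1/j^3$. On the left of (\ref{match}) it is $Fy/h^3$. Inserting (\ref{PM}) in (\ref{Xhat}), with $dh/d\sigma=\nu/h$, gives:
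\begin{equation}
\frac{Fy}{h^3}=\frac1{h^3}\left[\frac{d(y^{3/2}{\cal E})}{d\sigma}-y\,({\cal C}+2{\cal D})\right]
+(-4+3+1)\frac{\nu y^{3/2}{\cal E}}{h^5}
\label{cancel}
\end{equation}
The three numbers in the last bracket come from the three terms of (\ref{Xhat}). They cancel, so $F$ is independent of the masses:
\begin{equation}
F(\sigma)=\frac1y\frac{d(y^{3/2}{\cal E})}{d\sigma}-{\cal C}-2{\cal D}
\label{F}
\end{equation}
With (\ref{calE})--(\ref{calD}) and $d{\cal A}/d\sigma=\sigma/(2y)-{\cal A}/(\sigma y)$, the result is:
\begin{align}
F(\sigma)={}&\frac{\sigma(350\sigma^6+197\sigma^4+1956\sigma^2-2551)}{16(\sigma^2-1)^2}
-\frac{31\sigma^4+113\sigma^2+76}{\sigma^2-1}\nonumber\\
&-5(\sigma-1)(7\sigma^2+10\sigma-5)\ln\frac{\sigma+1}{2}\nonumber\\
&+\bigg[\frac{560\sigma^8-1640\sigma^6+1545\sigma^4-450\sigma^2+33}{16(\sigma^2-1)^2}\nonumber\\
&\qquad-\frac{3\sigma(5\sigma^2-1)(2\sigma^2-3)}{\sigma^2-1}\bigg]\frac{{\rm arccosh}\,\sigma}{\sqrt{\sigma^2-1}}
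\label{Fclosed}
\end{align}
The poles at $\sigma=1$ cancel, and the expansion begins:
\begin{equation}
F=\frac{64}{15}+\frac{204}{35}\,y+\frac{5899}{210}\,y^2+\ldots
\label{Fseries}
\end{equation}

Two checks hold for all velocities. First, the cancellation in (\ref{cancel}) makes the $G^3$ term of $U$ proportional to $m_1^2m_2+m_1m_2^2$. This is the polynomial mass dependence expected of a two-loop amplitude, and it would fail without the recoil factor $E^3$ in (\ref{balance}).

Second, ${\cal D}$ is the contribution of zero-frequency gravitons~\cite{MRS}, so the term $-2{\cal D}$ in (\ref{F}) should follow from Weinberg's virtual infrared factor~\cite{Weinberg}. For small momentum transfer ${\bf q}$ and graviton frequencies between $\omega_0$ and $\Lambda$, the modulus of this factor is:
\begin{equation}
\exp\left\{-\frac{G{\bf q}^2}{\pi}\left[f'(\sigma)-f'(1)\right]\ln\frac\Lambda{\omega_0}\right\},\qquad
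f=\frac{(2\sigma^2-1)\,{\rm arccosh}\,\sigma}{\sqrt{\sigma^2-1}}
\end{equation}
Differentiation gives $f'(\sigma)-f'(1)={\cal I}/2$. The factor therefore contributes $(G{\cal I}/2\pi)\nabla^2V_{cl}$ to $U$. By (\ref{Vcl}), for $r\neq0$ this equals $-2{\cal D}\,G^3m_1m_2M/(\pi r^4)$, in agreement with (\ref{F}).

\subsection{The three-loop logarithm}

We now expand (\ref{match}) through relative order $v^2$. With $F=F_0+F_1y+\ldots$ and $B=B_0+\ldots$, its left side is:
\begin{align}
&\frac1{j^3}\left[F_0y+\left(F_1-\frac{3\nu}2F_0\right)y^2\right]\nonumber\\
&+\frac1{j^5}\left[3F_0+\left(3F_1+21F_0-\frac{9\nu}2F_0+3B_0\right)y\right]
+\frac{45F_0+5B_0}{j^7}
\end{align}
For the right side we insert (\ref{EPN}) and (\ref{LPN}) in (\ref{Xhat}), using $h\,\partial_\sigma=[2+(1+\nu)y+\ldots]\,\partial_y$:
\begin{align}
\frac{X}{2\pi\nu}={}&\frac1{j^3}\left[\frac{64}{15}y+\left(\frac{204}{35}-\frac{32\nu}{5}\right)y^2\right]\nonumber\\
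&+\frac1{j^5}\left[\frac{64}{5}+\left(\frac{2152}{35}-\frac{256\nu}{5}\right)y\right]
+\frac1{j^7}\left[116-\frac{160\nu}{3}\right]
\label{XPN}
\end{align}
Comparison gives five equations for three unknowns. The terms in $1/j^3$ give $F_0=64/15$ and $F_1=204/35$, as in (\ref{Fseries}). The term in $1/j^7$ gives:
\begin{equation}
B_0=-\frac{76}{5}-\frac{32}{3}\nu
\label{B}
\end{equation}
The two equations from the terms in $1/j^5$ are then satisfied for every $\nu$. This confirms that the ultrasoft divergence is cancelled by one local potential for orbits of all eccentricities.

\subsection{A direct calculation and the three-body term}

The leading coefficient can also be found without action variables or classical losses. This route applies to any number of bodies. In the non-relativistic limit, (\ref{quad}) and (\ref{bethe}) give the sum rule:
\begin{equation}
\Lambda\frac{\partial\,\delta E_{us}}{\partial\Lambda}
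=\frac G{5\pi}\sum_m(E_m-E_n)^5|\langle m|Q_{ij}|n\rangle|^2
=\frac G{10\pi}\langle n|[\ddot Q_{ij},[H,\ddot Q_{ij}]]|n\rangle
\end{equation}
where $H$ is the Newtonian Hamiltonian. At order $\hbar$ the double commutator is a Poisson bracket, so that:
\begin{equation}
U=\frac{G}{10\pi}\{\ddot Q_{ij},\dddot Q_{ij}\}
\label{PB}
\end{equation}
up to a total time derivative, which a canonical transformation removes.

For each pair let ${\bf x}_a-{\bf x}_b=r{\bf n}$, ${\bf v}={\bf v}_a-{\bf v}_b$ and $\alpha_{ab}=Gm_am_b$. The equations of motion give:
\begin{align}
\ddot Q_{ij}&=2\sum_am_av_a^{\langle i}v_a^{j\rangle}-2\sum_{a<b}\frac{\alpha_{ab}}{r}\,n^{\langle i}n^{j\rangle}\label{Q2}\\
\dddot Q_{ij}&=\sum_{a<b}K^{ab}_{ij},\qquad
K^{ab}_{ij}=\frac{\alpha_{ab}}{r^2}\left(6\dot r\,n^{\langle i}n^{j\rangle}-8\,v^{\langle i}n^{j\rangle}\right)
\end{align}
For $b,c\neq a$, with $b=c$ allowed, we abbreviate:
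$$z={\bf n}_{ab}\cdot{\bf n}_{ac},\qquad W_{abc}=\frac{G^2m_am_bm_c}{r_{ab}^2r_{ac}^2}$$

Since $\partial_jK^{ab}_{ij}=-\frac{10}3\alpha_{ab}(v_i-3\dot rn_i)/r^3$, the kinetic term of (\ref{Q2}) contributes to the bracket:
\begin{align}
-4\sum_{a<b}v_i\,\partial_jK^{ab}_{ij}&=\frac{40}3\sum_{a<b}\alpha_{ab}\frac{v^2-3\dot r^2}{r^3}\nonumber\\
&=\frac{40}3\frac d{dt}\sum_{a<b}\frac{\alpha_{ab}\dot r}{r^2}+\frac{40}3\sum_{a,b,c}W_{abc}\,z
\end{align}
In the last step we used $\sum_am_a\dot{\bf v}_a^2=\sum W_{abc}z$.

The potential term of (\ref{Q2}) contributes $\sum W_{abc}$ times the following contraction, in which ${\bf n}={\bf n}_{ab}$ and ${\bf n}'={\bf n}_{ac}$:
\begin{align}
&-2\left(\delta_{ik}n_j+\delta_{jk}n_i-3n_in_jn_k\right)
\left(6n'_in'_jn'_k-4\delta_{ik}n'_j-4\delta_{jk}n'_i+\tfrac23\delta_{ij}n'_k\right)\nonumber\\
&\qquad=36z^3-\frac{20}3z
\end{align}
Adding the two parts and dropping the total derivative, we find:
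\begin{equation}
U=\frac{2G^3}{15\pi}\sum_a\sum_{b,c\neq a}\frac{m_am_bm_c}{r_{ab}^2r_{ac}^2}\left(27z^3+5z\right)
\label{Nbody}
\end{equation}
For two bodies $z=1$, and (\ref{Nbody}) reduces to $64G^3m_1m_2M/(15\pi r^4)$. This reproduces $F_0=64/15$.

\section{The gravitational corrections}

We collect the results and restore $c$ and $\hbar$, taking $\Lambda$ to be an inverse length. With the Planck length $\ell_p=\sqrt{G\hbar/c^3}$, the quantum part of the potential at $\sigma=1$ is:
\begin{align}
V_q(r)=-G\frac{m_1m_2}{r}\,\frac{\ell_p^2}{r^2}\bigg[&\frac{41}{10\pi}
+\frac{GM}{c^2r}\left(\frac{64}{15\pi}\ln\Lambda r+a_2\right)\nonumber\\
&+\left(\frac{GM}{c^2r}\right)^2\left(-\frac{228+160\nu}{15\pi}\ln\Lambda r+a_3\right)+\ldots\bigg]
\label{final}
\end{align}
The first term is that of (\ref{known}), and the two logarithms are new. The coefficients $a_2$ and $a_3$ are independent of $r$ and depend on the subtraction scheme. We have not calculated them. For general velocity, $64/15$ is replaced by the function $F(\sigma)$ of (\ref{Fclosed}).

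For three slow bodies at comparable distances $r$, the terms of (\ref{Nbody}) with $b\neq c$ give a potential that is not a sum over pairs:
\begin{equation}
V_{123}=-\frac{4G^3\hbar\,m_1m_2m_3}{15\pi c^5}
\left[\frac{27\cos^3\theta_1+5\cos\theta_1}{r_{12}^2r_{13}^2}+{\rm cyclic}\right]\ln\Lambda r
\end{equation}
where $\theta_a$ is the angle of the triangle at body $a$.

In an energy level the logarithm $\ln\Lambda r$ of the potential combines with $\ln(\Lambda c/\omega)$ from (\ref{bethe}). Since $\omega r\sim v$, the scale $\Lambda$ drops out and leaves the gauge-invariant term $(\hbar X/2\pi T)\ln(c/v)$.

For example, consider a circular orbit, with $j=cL/(Gm_1m_2)\simeq c/v$. Setting $e=0$ in Section 5.4 gives $y=-1/j^2-2/j^4$. The radial action $I_r=\nu\,[P_1/(2\sqrt{-P_0})-J]$ gives $T=2\pi j^3[1-(3+\nu)/(2j^2)]$ in units of $GM/c^3$. From (\ref{XPN}) we then obtain:
\begin{equation}
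\delta E=\frac{\nu\hbar c^3}{GM}\left\{-\frac{41}{10\pi j^6}
+\frac{64}{15\pi}\left[1+\left(\frac{53}{7}-\frac\nu2\right)\frac1{j^2}\right]\frac{\ln j}{j^8}+\ldots\right\}
\end{equation}
The omitted non-logarithmic terms begin at $1/j^8$. As $v\to0$, the two-loop logarithm is thus the largest correction of order $\hbar$ to the one-loop shift.

The periastron advance per orbit, defined from the spectrum, changes by $\partial(T\delta E)/\partial L$ at fixed $E$. For an orbit of eccentricity $e$ and semi-latus rectum $r_0=GMj^2/c^2$ this is:
\begin{equation}
\delta\Phi=\frac{123}{5}\frac{\ell_p^2}{r_0^2}
\left[1-\frac{64}{123}(4+e^2)\frac{GM}{c^2r_0}\ln\frac cv+O\!\left(\frac{GM}{c^2r_0}\right)\right]
\end{equation}

\section{Conclusion and outlook}

Beyond one loop, the quantum correction to Newton's law is no longer a series in pure powers of $1/r$. It contains logarithms, which the relation (\ref{master}) determines from classical radiation. We have found the two-loop logarithm for all velocities, the three-loop logarithm for slow motion, and the leading three-body logarithm.

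Like the number $41/10\pi$, these coefficients involve no unknown coupling of the effective action. Unlike it, they receive no contribution from photons or massless neutrinos. For bodies that interact only gravitationally, such particles enter the ultrasoft self-energy first at two loops, so by Section 5.3 they do not change the coefficients of $\ln\Lambda$ given here. The effects are far too small to measure, but any quantum theory of gravity that reduces to General Relativity at large distances must reproduce them.

The next step is the constant $a_2$, which requires the finite part of the two-loop diagrams with momenta of order $1/r$. The four-loop dependence on $\Lambda$ follows from (\ref{master}) and the second post-Newtonian losses. At that order the potential falls as $1/r^6$, and the renormalization of the tidal couplings must be included as well.

\end{document}
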